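# Refracted Lévy processes for every Lévy noise of unbounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou and Loeffen proved that $dU_t=dX_t-\delta\mathbf 1_{\{U_t>b\}}dt$ has a unique strong solution when $X$ is spectrally negative and $\delta>0$. We prove strong existence and path-by-path uniqueness for every Lévy process of unbounded variation and every drift of bounded variation. This property characterises unbounded variation. It is the case $\alpha=1$ of a general theorem: if $\int_{|z|\le1}|z|^\alpha\Pi(dz)=\infty$, the drift may be the sum of a function of finite $\frac{\alpha}{2-\alpha}$-variation and a $(1-\frac\alpha2)$-Hölder function. Both exponents are optimal. For spectrally one-sided noise of unbounded variation, and for Cauchy noise, we allow every bounded Borel drift. We also prove the conjectured Wiener–Hopf formula for the resolvent of the refracted process whenever $X$ has unbounded variation.

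## 1. Introduction and results

Let $X$ be a real Lévy process with $X_0=0$, Gaussian coefficient $\sigma$, Lévy measure $\Pi$, generator $L$, and exponent $\Psi$, so that $\mathbb Ee^{i\xi X_t}=e^{-t\Psi(\xi)}$. The refracted equation is

$$U_t=x+X_t-\delta\int_0^t\mathbf 1_{\{U_s>b\}}\,ds.\tag{1}$$

It is a special case of

$$U_t=x+X_t+\int_0^ta(U_s)\,ds.\tag{2}$$

### Previous results

Kyprianou and Loeffen [KL, Theorem 1] solved (1) for spectrally negative $X$ and $\delta>0$, with $\delta$ smaller than the drift of $X$ if $X$ has bounded variation. Czarna, Pérez, Rolski and Yamazaki [CPRY] extended this, for the same noise, to non-increasing drifts that are step functions or locally Lipschitz.

For two-sided jumps and $\delta>0$, Noba [N] and Noba, Pérez and Yamazaki [NPY] list the known cases:

- $X$ has bounded variation (with the drift at $b$ adjusted where necessary);
- $\sigma>0$;
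- $\Pi$ is finite on one half-line.

Outside these cases they take solvability of (1) as an assumption. Zhou and Wu [ZW2, §5] state existence for general $X$ as an open problem. They found Wiener–Hopf formulas for the resolvent of $U$ for jump diffusions with rational jump transforms and for spectrally negative processes, and conjectured them in general [WZ, ZW1, ZW2].

The results on (2) from the theory of regularisation by noise require non-degeneracy of $X$ at all small scales.

- Tanaka, Tsuchiya and Watanabe [TTW] treat bounded continuous drifts when $1/\operatorname{Re}\Psi(\xi)=O(1/|\xi|)$.
- Priola [P1, P2] obtains pathwise and path-by-path uniqueness for $\alpha$-stable-like noise and Hölder exponent greater than $1-\alpha/2$.
- For symmetric stable noise of index greater than one, bounded measurable drifts, and even some distributional ones, are allowed [ABM, MW].
- For Cauchy noise, the general results I know require the drift to be continuous [TTW, CMP] or small [T].

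### New results

A function $a$ has finite $p$-variation on an interval if $\sup\sum_i|a(y_{i+1})-a(y_i)|^p<\infty$, the supremum being over finite increasing sequences in that interval.

**Theorem 1.** Let $\alpha\in[1,2)$ and suppose that

$$\sigma>0\qquad\text{or}\qquad\int_{|z|\le1}|z|^\alpha\,\Pi(dz)=\infty.\tag{3}$$

Put $p=\alpha/(2-\alpha)$ and $\beta=1-\alpha/2$. Let $a=a_1+a_2$ have at most linear growth, where $a_1$ is locally of finite $p$-variation and $a_2$ is locally $\beta$-Hölder. Then for each $x\in\mathbb R$ the following hold almost surely.

1. Exactly one càdlàg function $U$ solves (2).
2. If càdlàg paths $w_k$ converge locally uniformly to $x+X$, and $U^k$ solves (2) with $w_k$ in place of $x+X$, then $U^k\to U$ locally uniformly.

The solution is adapted to the completed filtration of $X$ and is a strong Markov process.

Uniqueness here is path-by-path: competing solutions need not be adapted. No lower bound on $\operatorname{Re}\Psi$ is assumed. For $\alpha=1$, condition (3) says exactly that $X$ has unbounded variation.

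**Corollary 2.** For a Lévy process $X$ the following are equivalent.

1. $X$ has unbounded variation.
2. For every $a$ of bounded variation and every $x$, equation (2) has a path-by-path unique strong solution.
3. For every drift $a=\delta_0-\delta\mathbf 1_{(b,\infty)}$ with $\delta_0,\delta,b\in\mathbb R$, and every $x$, equation (2) has a solution.

In particular, (1) is well posed for every $X$ of unbounded variation and every $\delta\in\mathbb R$. This covers all the cases left open in [N, NPY], so their solvability assumption always holds. It also covers $\delta<0$, where the monotonicity argument for uniqueness in [KL] fails.

**Theorem 3 (both exponents are optimal).** For each $\alpha\in[1,2)$ there is a symmetric Lévy process satisfying (3) with the following property. For all $\beta'\in(0,1-\alpha/2)$ and $p'>\alpha/(2-\alpha)$ there is a bounded drift, both $\beta'$-Hölder and of finite $p'$-variation, for which (2) with $x=0$ has two strong solutions with different laws.

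So some regularity of the drift is needed in general. None is needed for the unbounded variation processes of [KL], or for the Cauchy process.

**Theorem 4.** Let $X$ be spectrally one-sided of unbounded variation, or a symmetric Cauchy process. For every bounded Borel $a$ and every $x$, equation (2) has a strong solution, and pathwise uniqueness holds among adapted solutions.

For the last result, let $e$ be an independent exponential time of rate $q>0$. Write $\overline X_e,\underline X_e$ for the supremum and infimum of $X$ on $[0,e]$, and $\phi_X^+,\phi_X^-$ for their characteristic functions.

**Theorem 5.** Let $X$ have unbounded variation, let $\delta\in\mathbb R$, and let $U$ solve (1). Put $Y_t=X_t-\delta t$. Let $Z$ be $x$ plus the sum of independent copies of $\overline X_e$ and $\underline Y_e$. Then for $\xi\in\mathbb R$,

$$\mathbb E[e^{i\xi U_e};U_e>b]=\frac{\phi_Y^+(\xi)}{\phi_X^+(\xi)}\,\mathbb E[e^{i\xi Z};Z>b],$$

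$$\mathbb E[e^{i\xi U_e};U_e\le b]=\frac{\phi_X^-(\xi)}{\phi_Y^-(\xi)}\,\mathbb E[e^{i\xi Z};Z\le b].$$

In particular, $\mathbb P(U_e>b)=\mathbb P(Z>b)$.

The last identity is the one conjectured in [WZ], where it is written as a transform in $x$. The first two are the Fourier form of the formulas conjectured in [ZW1, ZW2]. They extend [KL, Theorem 6(iv)] to two-sided jumps.

### Method

We trap all solutions between two solutions with smooth drifts. To compare these we use a resolvent as a test function, as in Zvonkin's method, and estimate a commutator, in the spirit of DiPerna and Lions [DL]. The new point is to build the mollifier from the Lévy measure. The commutator is then controlled by the jump terms in the Itô and Tanaka formulas, and the normalising constant of the mollifier diverges by (3).

## 2. Preliminaries

We use the following classical facts; see [B, Chapters III, VI, VII].

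**(F1)** (Rogozin.) A Lévy process of unbounded variation started at $0$ enters $(0,\infty)$ immediately, almost surely.

**(F2)** A driftless subordinator is almost surely $o(t)$ as $t\downarrow0$.

**(F3)** (Wiener–Hopf.) We have $q/(q+\Psi)=\phi_X^+\phi_X^-$ and $1/\phi_X^\pm(\xi)=\kappa^\pm(\mp i\xi)$. Here $\kappa^\pm$ are Laplace exponents of subordinators killed at rate $1$, with drifts $d^\pm\ge0$. On $\operatorname{Re}\lambda\ge0$ they satisfy $\operatorname{Re}\kappa^\pm\ge1$, and $\kappa^\pm(\lambda)=d^\pm\lambda+o(|\lambda|)$ at infinity. Consequently $d^+d^-=\sigma^2/(2q)$.

**(F4)** If $X$ is spectrally negative of unbounded variation, then $\overline X_e$ is exponential with a rate $\Phi(q)$, and $\Phi(q)/q\to0$ as $q\to\infty$.

**Comparison.** Suppose $c_1\le c_2$ and one of them is Lipschitz. If $V^1,V^2$ solve (2) with these drifts, the same path and the same starting point, then $V^1\le V^2$. This follows from Gronwall's lemma applied to $(V^1-V^2)_+$.

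**Perturbations.** Call $V=x+X+A$ an *$M$-perturbation* if $A_0=0$, the paths of $A$ are $M$-Lipschitz, and $A$ is adapted to a filtration in which $X$ is a Lévy process. Its occupation measure is

$$\nu(g)=\mathbb E\int_0^\infty e^{-qt}g(V_t)\,dt.$$

The signed measure $g\mapsto\mathbb E\int_0^\infty e^{-qt}g(V_t)\,dA_t$ has a Borel density $c$ with respect to $\nu$, with $|c|\le M$. Itô's formula gives

$$g(x)=\nu(qg-Lg-cg'),\qquad g\in C_b^2.\tag{4}$$

If $V$ solves (2), we may take $c=a$.

Until the end of Section 3 we take $q=1$, so $\nu$ is a probability measure. We also fix $f(y)=1/(1+e^{-y})$.

**Lemma 6.** Let $\nu,c$ be as above. Let $u\in C_b^2$ be non-decreasing with values in $[0,1]$, and put $K=1+\nu(|Lu+cu'|)$. Then

$$\sigma^2\nu(u'^2)+\iint\big(u(y+z)-u(y)\big)^2\,\Pi(dz)\,\nu(dy)\le2K,\tag{5}$$

and for every $\ell\in\mathbb R$,

$$\int_{y\le\ell}\int_{z>0}\big(u(y+z)-u(\ell)\big)_+\,\Pi(dz)\,\nu(dy)\le K.\tag{6}$$

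If $u'>0$ everywhere, then also

$$\sigma^2u'(y)\,\nu(dy)\le2K\,dy.\tag{7}$$

*Proof.* Let $F\in C^2$ be convex, with $|F'|\le1$ on $[0,1]$. Then

$$L(F\circ u)+c\,(F\circ u)'=F'(u)(Lu+cu')+\tfrac{\sigma^2}{2}F''(u)u'^2+B_F,$$

where

$$B_F(y)=\int\Big[F(u(y+z))-F(u(y))-F'(u(y))\big(u(y+z)-u(y)\big)\Big]\Pi(dz).$$

The integrand in $B_F$ is non-negative. By (4), the $\nu$-integral of the left side of the first identity is $\nu(F\circ u)-F(u(x))\le1$. Hence

$$\tfrac{\sigma^2}2\,\nu\big(F''(u)u'^2\big)+\nu(B_F)\le K.$$

For (5), take $F(r)=r^2/2$.

For (6), take smooth convex $F_n$ that vanish on $(-\infty,u(\ell)]$, satisfy $0\le F_n'\le1$, and converge to $(r-u(\ell))_+$. Keep only $y\le\ell$ and $z>0$, and apply Fatou's lemma.

For (7), let $\varphi\ge0$ be continuous with compact support and integral $1$. Choose $F$ with $F'(u(y))=\int_{-\infty}^y\varphi$. This gives $\sigma^2\nu(\varphi u')\le2K$. ∎

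**Lemma 7.** If $X$ has unbounded variation, then every $M$-perturbation almost surely spends zero time in any given countable set.

*Proof.* We show that $\nu$ has no atoms, using Lemma 6 with $u=f$. If $\sigma>0$, this follows from (7). If $\int_{(0,1]}z\,\Pi(dz)=\infty$, then (6) gives

$$\nu(\{\ell\})\int_{z>0}\big(f(\ell+z)-f(\ell)\big)\Pi(dz)\le K.$$

The integral is infinite, so $\nu(\{\ell\})=0$. The remaining case follows by reflection. ∎

Now let $c\in C_b^\infty$ with $|c|\le M$. Let $U^{c,y}$ solve (2) with drift $c$ and starting point $y$. Put

$$P_tf(y)=\mathbb Ef(U_t^{c,y}),\qquad R^cf=\int_0^\infty e^{-t}P_tf\,dt.$$

**Lemma 8.**

(a) For $T<\infty$, the function $u=\int_0^Te^{-t}P_tf\,dt$ belongs to $C_b^2$, is non-decreasing, and satisfies $0\le u\le R^cf\le1$. Moreover,

$$u-Lu-cu'=g,\qquad\text{where } g:=f-e^{-T}P_Tf,$$

and $|u-g|\le1$.

(b) If $X$ has unbounded variation, then $R^cf(x+h)-R^cf(x)\le\omega(h)$ for $h>0$. Here $\omega$ depends only on $X$ and $M$, and $\omega(0+)=0$.

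*Proof.* (a) We have $\partial_yU_t^{c,y}=\exp\int_0^tc'(U_s^{c,y})\,ds>0$. This derivative and $\partial_y^2U_t^{c,y}$ have deterministic bounds for $t\le T$. Hence $u$ is non-decreasing and belongs to $C_b^2$. Differentiating $P_su=e^s\int_s^{T+s}e^{-t}P_tf\,dt$ at $s=0$ gives the equation. Finally, both $u+e^{-T}P_Tf$ and $f$ take values in $[0,1]$, so $|u-g|\le1$.

(b) Let $\tau_h=\inf\{t:X_t-Mt>h\}$. On $\{\tau_h<\infty\}$ we have $U^{c,x}_{\tau_h}\ge x+h$. The strong Markov property and monotonicity give

$$R^cf(x)\ge\mathbb E[e^{-\tau_h}]\,R^cf(x+h).$$

Take $\omega(h)=1-\mathbb Ee^{-\tau_h}$, and apply (F1) to $X_t-Mt$. ∎

## 3. Proofs of Theorem 1 and Corollary 2

By reflection we may assume that $\sigma>0$ or $\int_{(0,1]}z^\alpha\,\Pi(dz)=\infty$.

Assume first that $a_1$ and $a_2$ have compact support. Let $M=\sup|a|$, and let $H$ be the $\beta$-Hölder constant of $a_2$. The $p$-th power variation of $a_1$ on $(-\infty,y]$ is a bounded non-decreasing function of $y$. Its Stieltjes measure $\mu$ is finite and satisfies $|a_1(y')-a_1(y)|^p\le\mu([y,y'])$ for $y<y'$. Thus for every compact interval $I$,

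$$\sup_Ia-\inf_Ia\le\mu(I)^{1/p}+H|I|^\beta.\tag{8}$$

In particular, $a$ has at most countably many discontinuities.

For $\eta\in(0,1]$, choose $a_\eta^\pm\in C_b^\infty$ such that

$$\inf_{[y-\eta,y+\eta]}a\ \le\ a_\eta^-(y)\ \le\ a(y)\ \le\ a_\eta^+(y)\ \le\ \sup_{[y-\eta,y+\eta]}a.\tag{9}$$

For example, $a_\eta^+$ can be obtained by mollifying $y\mapsto\sup_{|y'-y|<2\eta/3}a(y')$ with a kernel supported in $[-\eta/3,\eta/3]$.

### 3.1 The main estimate

**Proposition 9.** The quantity $\Delta_\eta:=R^{a_\eta^+}f(x)-R^{a_\eta^-}f(x)$ tends to $0$ as $\eta\downarrow0$.

*Proof.* By comparison, $\Delta_\eta\ge0$. Write $a^\pm=a_\eta^\pm$. Let $\nu$ be the occupation measure of $U^{a^+,x}$, and let $u,g$ be given by Lemma 8(a) with $c=a^-$. By (4),

$$\nu\big((a^+-a^-)u'\big)=\nu(g)-u(x)\le1.\tag{10}$$

The integrand on the left is non-negative, and

$$Lu+a^+u'=(u-g)+(a^+-a^-)u'.$$

So Lemma 6 applies to $\nu$ and $u$ with $K\le3$, uniformly in $\eta$ and $T$.

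*Case 1: $\sigma>0$.* By (10), the Cauchy–Schwarz inequality and (5),

$$\Delta_\eta-e^{-T}\le\nu(g)-u(x)\le\sqrt6\,\sigma^{-1}\,\nu\big((a^+-a^-)^2\big)^{1/2}.$$

Let $T\to\infty$. By (7) applied to $f$, the measure $\nu$ has a density that is locally bounded, uniformly in $\eta$. The functions $a^+-a^-$ are uniformly bounded, are supported in a fixed compact set, and tend to $0$ almost everywhere. Hence $\Delta_\eta\to0$.

*Case 2: $\int_{(0,1]}z^\alpha\,\Pi(dz)=\infty$.* Take $0<\varepsilon<h\le1$ such that

$$\Lambda:=\int_{(\varepsilon,h]}z^\alpha\,\Pi(dz)>0,$$

and let $\eta\le\varepsilon/4$. Define

$$S\varphi(y)=\frac2\Lambda\int_{(\varepsilon,h]}\int_{z/2}^zz^{\alpha-1}\varphi(y+r)\,dr\,\Pi(dz).$$

This operator is a probability average of translations by amounts in $(0,h]$. It therefore commutes with $L$ and with differentiation. On $\{(y,z,r):\varepsilon<z\le h,\ z/2\le r\le z\}$, define the positive measure

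$$Q(dy,dz,dr)=u'(y+r)\,\nu(dy)\,\Pi(dz)\,dr.$$

Apply (4) to $Su$ and use $u-Lu=g+a^-u'$. This gives

$$\nu(Sg)-Su(x)=\nu\big(a^+Su'-S(a^-u')\big)=\frac2\Lambda\int z^{\alpha-1}\big(a^+(y)-a^-(y+r)\big)\,dQ.\tag{11}$$

We need two bounds on $Q$. Integrating in $r$ and using (6), we get

$$Q(y\le\ell\le y+r)\le3\qquad\text{for all }\ell\in\mathbb R.\tag{12}$$

Integrating in $r$ and using Cauchy–Schwarz and (5), we get

$$\int z^{\alpha/2}\,dQ\le\int\!\!\int_{(\varepsilon,h]}z^{\alpha/2}\big(u(y+z)-u(y)\big)\,\Pi(dz)\,\nu(dy)\le\sqrt{6\Lambda}.\tag{13}$$

Put $I=[y-\eta,\,y+r+\eta]$. Since $2\eta\le r\le z$, we have $|I|\le2z$. The exponents satisfy

$$\alpha-1=\tfrac\alpha2\big(1-\tfrac1p\big),\qquad\alpha-1+\beta=\tfrac\alpha2.$$

So (8), (9) and Young's inequality give

$$z^{\alpha-1}\big(a^+(y)-a^-(y+r)\big)\le z^{\alpha-1}\mu(I)^{1/p}+2Hz^{\alpha/2}\le\mu(I)+(1+2H)z^{\alpha/2}.\tag{14}$$

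If $\ell\in I$, then at least one of $\ell-\eta$ and $\ell+\eta$ lies in $[y,y+r]$, because $r\ge2\eta$. By Fubini's theorem and (12),

$$\int\mu(I)\,dQ=\int Q(\ell\in I)\,\mu(d\ell)\le6\mu(\mathbb R).\tag{15}$$

On the other hand, $f$ and $u$ are non-decreasing. Hence $Sg\ge f-e^{-T}$, and by Lemma 8(b),

$$Su(x)\le R^{a^-}f(x+h)\le R^{a^-}f(x)+\omega(h).$$

The left side of (11) is therefore at least $\Delta_\eta-e^{-T}-\omega(h)$. Combining this with (13)–(15) and letting $T\to\infty$, we obtain

$$\Delta_\eta\le\omega(h)+\frac{12\mu(\mathbb R)}\Lambda+2(1+2H)\sqrt{\frac6\Lambda}\qquad\text{for all }\eta\le\varepsilon/4.$$

Let $\eta\to0$. Then let $\varepsilon\to0$, so that $\Lambda\to\infty$. Finally let $h\to0$. ∎

### 3.2 Completion of the proof of Theorem 1

Let $U^{n,\pm}$ be the solutions started at $x$ with drifts $a_{1/n}^\pm$. By comparison, $U^{m,-}\le U^{n,+}$ for all $m,n$. By Proposition 9, along a deterministic subsequence,

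$$\int_0^\infty e^{-t}\big(f(U_t^{n,+})-f(U_t^{n,-})\big)\,dt\to0\quad\text{almost surely}.$$

The paths are locally bounded uniformly in $n$, we have $f'>0$, and $U^{n,+}-U^{n,-}$ is $2M$-Lipschitz in time. Hence $U^{n,+}-U^{n,-}\to0$ locally uniformly along this subsequence. Both processes therefore converge along it to $U:=\inf_nU^{n,+}$, which is an adapted $M$-perturbation.

*Existence.* By Lemma 7, almost surely $U_t$ is a continuity point of $a$ for almost every $t$. At such times $a_{1/n}^+(U_t^{n,+})\to a(U_t)$ along the subsequence, by (9). Dominated convergence shows that $U$ solves (2).

*Uniqueness.* By comparison, any solution on any interval $[0,t]$, adapted or not, lies between $U^{n,-}$ and $U^{n,+}$ for every $n$. It therefore equals $U$.

*Stability.* The path $U^k$ lies between the two solutions driven by $w_k$ with drifts $a_{1/n}^\pm$. For fixed $n$, these converge locally uniformly to $U^{n,\pm}$ as $k\to\infty$, by Gronwall's lemma. Now let $n\to\infty$ along the subsequence.

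*Removing compact support.* Let $\chi_j$ be smooth with compact support, take values in $[0,1]$, and equal $1$ on $[-j,j]$. The result applies to each drift $\chi_ja$. By linear growth and Gronwall's lemma, all solutions on $[0,t]$ with drift $a$ or $\chi_ja$ obey a common bound. For given $a$, this bound depends only on $t$ and on the supremum norm of the driving path on $[0,t]$. Once $j$ exceeds it, the two equations have the same solutions on $[0,t]$. Existence, uniqueness, stability and adaptedness follow for $a$.

*Strong Markov property.* The construction gives $U=\Gamma(x,X)$ for a jointly measurable map $\Gamma$. For a finite stopping time $\tau$, the process $U_{\tau+\cdot}$ solves (2) from $U_\tau$ with noise $X'=X_{\tau+\cdot}-X_\tau$. This noise is a copy of $X$ independent of the past. Uniqueness and Fubini's theorem give $U_{\tau+\cdot}=\Gamma(U_\tau,X')$ almost surely. ∎

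### 3.3 Proof of Corollary 2

Theorem 1 with $\alpha=1$ gives 1⇒2, and 2⇒3 is trivial.

For 3⇒1, suppose that $X$ has bounded variation, and write $X_t=\gamma_0t+J_t$ with $J_t=\sum_{s\le t}\Delta X_s$. Take $x=0$ and $a=1-\gamma_0-2\cdot\mathbf 1_{(0,\infty)}$. A solution would satisfy

$$U_t=J_t+\int_0^t\big(1-2\cdot\mathbf 1_{\{U_s>0\}}\big)\,ds.$$

Since $J'=0$ almost everywhere, $U'=1$ at almost every zero of $U$. But $U'=0$ at every non-isolated zero where $U$ is differentiable. So the zero set of $U$ is Lebesgue null.

Apply the chain rule to $\sqrt{U^2+\varepsilon}$ and let $\varepsilon\downarrow0$. This gives

$$|U_t|\le-t+\sum_{s\le t}|\Delta X_s|.$$

By (F2), the right side is negative for small $t>0$. So almost surely no solution exists. ∎

## 4. Proof of Theorem 3

**The process.** Put $r_n=2^{-n!}$. Let $N^{(n)}$, $n\ge1$, be independent continuous-time simple symmetric random walks with jump rates $r_n^{-\alpha}$. Since $\sum r_n^{2-\alpha}<\infty$, the sum $X=\sum_nr_nN^{(n)}$ defines a symmetric Lévy process. It satisfies $\int|z|^\alpha\,\Pi(dz)=\sum_n1=\infty$.

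Put $m_n=\lceil2^nr_n^{-\alpha/2}\rceil$, and define compact sets

$$C_j=\Big\{\sum_nk_nr_n:\ k_n\in\mathbb Z,\ |k_n|\le jm_n\Big\},\qquad j=1,2.$$

Then $C_1\subset C_2$ and $C_1-C_1\subset C_2$. Kolmogorov's maximal inequality gives $\mathbb P(\sup_{t\le1}|N_t^{(n)}|>m_n)\le4^{-n}$. Hence the event

$$E=\{X_t\in C_1\text{ for all }t\le1\}$$

has probability at least $2/3$.

**The size of $C_2$.** Fixing the first $n$ digits covers $C_2$ by

$$\prod_{k\le n}(4m_k+1)=r_n^{-\alpha/2-o(1)}=r_{n+1}^{-o(1)}$$

intervals, each of length $4\sum_{k>n}m_kr_k=r_{n+1}^{1-\alpha/2-o(1)}$. So for $r_{n+1}\le\varepsilon<r_n$, the number of intervals of length $\varepsilon$ needed to cover $C_2$ is at most

$$r_n^{-\alpha/2-o(1)}+\varepsilon^{-1}r_{n+1}^{1-\alpha/2-o(1)}\le\varepsilon^{-\alpha/2-o(1)}.$$

Put $\rho_j=\min(1,\operatorname{dist}(\cdot,C_j))$. It follows that for each $s>\alpha/2$ there is a constant $C$ with

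$$\operatorname{Leb}\{\rho_j<\varepsilon\}\le C\varepsilon^{1-s},\qquad0<\varepsilon\le1,\quad j=1,2.\tag{16}$$

**The drift.** Since $(1-\alpha/2)p'>\alpha/2$, we can choose $\theta\in[\beta',1-\alpha/2)$ and $s$ with

$$\alpha/2<s<\min(1-\theta,\ \theta p').$$

Set $a=\rho_1^\theta$. This function is bounded and $\theta$-Hölder, hence $\beta'$-Hölder.

Write $a=\sum_{k\ge0}v_k$, where $v_k=\big(\min(\rho_1,2^{-k})^\theta-2^{-(k+1)\theta}\big)_+$. Then $0\le v_k\le2^{-k\theta}$, and (16) gives $\int|v_k'|\le C'2^{k(s-\theta)}$. The $p'$-th power variation of $v_k$ is therefore at most

$$2^{-k\theta(p'-1)}\cdot C'2^{k(s-\theta)}=C'2^{-k(\theta p'-s)}.$$

By Minkowski's inequality, $a$ has finite $p'$-variation.

**Two solutions.** Choose Lipschitz functions $c_n^-\uparrow a$ and $c_n^+\downarrow a$, converging uniformly, with $c_n^+\ge a+\varepsilon_n$ for some $\varepsilon_n>0$. The corresponding solutions from $0$ converge monotonically. Since $a$ is continuous, their limits $U^-\le U^+$ are strong solutions of (2).

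On $E$, the path $X$ itself solves (2) on $[0,1]$. So $U_1^-\le X_1$ by comparison.

Let $D$ be the solution with drift $c_n^+$, minus $X$. On $E$, for almost every $t\le1$,

$$D_t'\ge\rho_1(X_t+D_t)^\theta+\varepsilon_n\ge\rho_2(D_t)^\theta+\varepsilon_n,$$

because $C_1-X_t\subset C_2$. Hence

$$\int_0^{D_1}\rho_2(y)^{-\theta}\,dy\ge\int_0^{D_1}\frac{dy}{\rho_2(y)^\theta+\varepsilon_n}\ge1.$$

Since $\theta<1-s$, (16) shows that $\rho_2^{-\theta}$ is locally integrable. Thus $D_1\ge d_0$ for a constant $d_0>0$ independent of $n$.

Consequently $U_1^+\ge U_1^-$ almost surely, and $U_1^+\ge U_1^-+d_0$ on $E$. The two laws differ. ∎

## 5. Proof of Theorem 4

By reflection and scaling, we may assume that $X$ is spectrally negative or that $\Psi(\xi)=|\xi|$. Fix $M\ge\max(1,\sup|a|)$. We prove two statements for a suitable $q$.

**(A)** If $g_n\to0$ boundedly and almost everywhere, then $\nu(|g_n|)\to0$, uniformly over all $M$-perturbations started at $x$.

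**(B)** All adapted solutions of (2) have the same occupation measure.

The measures in (A) are tight, since $|V_t|\le|x|+|X_t|+Mt$. So (A) follows once they have densities bounded in $L^s_{\rm loc}$ for some $s>1$.

### 5.1 Reduction to (A) and (B)

**(A) implies strong existence.** We use a monotone approximation of the kind in [GP].

Suppose that $V^n$ are adapted solutions with Borel drifts $c_n$ bounded by $M$, that $c_n\to c$ almost everywhere with $|c|\le M$, and that $V^n\to V$ pointwise. Then $V$ is an $M$-perturbation. Let $\nu_n,\nu$ be the occupation measures. For continuous $k$ with $|k|\le M$,

$$\begin{aligned}\mathbb E\int_0^\infty e^{-qt}|c_n(V_t^n)-c(V_t)|\,dt\le{}&\nu_n(|c_n-c|)+(\nu_n+\nu)(|c-k|)\\&+\mathbb E\int_0^\infty e^{-qt}|k(V_t^n)-k(V_t)|\,dt.\end{aligned}$$

Let $n\to\infty$, and then let $k\to c$ almost everywhere. By (A), $V$ solves (2) with drift $c$.

Now take Lipschitz functions $b_j\to a$ almost everywhere, with $|b_j|\le M$. The solutions with drifts $\max_{n\le j\le m}b_j$ increase in $m$ and decrease in $n$. Apply the previous paragraph as $m\to\infty$, and again as $n\to\infty$. The limit is a strong solution with drift $a$.

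**(B) implies pathwise uniqueness.** This is the classical one-dimensional argument; compare [TTW, LG]. Let $U^1,U^2$ be adapted solutions with the same noise. Then $D=U^1-U^2$ is Lipschitz, and $(D_+)'=\mathbf 1_{\{D>0\}}D'$ almost everywhere. Hence $U^1\vee U^2=U^2+D_+$ and $U^1\wedge U^2=U^1-D_+$ are also solutions. They are ordered, and by (B) they give the same value of $\nu(f)$. So they coincide.

### 5.2 Spectrally negative noise

Let $Rg(y)=q^{-1}\mathbb Eg(y+X_e)$. By (F3) and (F4), $X_e$ has the law of $\underline X_e$ plus an independent exponential variable of rate $\Phi=\Phi(q)$. Hence $\|Rg\|_\infty\le(\Phi/q)\|g\|_1$. Moreover, for $g\in C_b^2$,

$$(Rg)'(y)=\mathcal Dg(y):=\frac\Phi q\Big(\mathbb Eg(y+X_e)-\mathbb Eg(y+\underline X_e)\Big).$$

The operator $\mathcal D$ has norm at most $2\Phi/q$, both on bounded Borel functions and on $L^1$. By (F4), we can choose $q$ with $2M\Phi/q\le1/2$.

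Applying (4) to $Rg$ gives

$$\nu(g)=Rg(x)+\nu(c\,\mathcal Dg).$$

Both sides are integrals of $g$ against finite signed measures. So the identity extends to all bounded Borel $g$. Iterating it gives

$$\nu(g)=\sum_{n\ge0}R(c\mathcal D)^ng(x).$$

Thus $c$ determines $\nu$, which proves (B). Also $|\nu(g)|\le(2\Phi/q)\|g\|_1$, which proves (A).

### 5.3 Cauchy noise

Take $q=1$. Let $\mathcal H^s$ be the Hardy space of the disc, transferred conformally to the upper half-plane. It consists of the analytic functions $F$ for which $|F|^s$ has a harmonic majorant. Put $m(dy)=dy/(\pi(1+y^2))$.

We use two classical facts for $1<s<\infty$; see [D]. First, every $F\in\mathcal H^s$ is the Poisson integral of its boundary values, which lie in $L^s(m)$. Second, M. Riesz's inequality holds for $F\in\mathcal H^s$:

$$\|F\|_{\mathcal H^s}\le|F(i)|+C_s\|\operatorname{Im}F\|_{L^s(m)}.$$

**Proof of (A).** Let

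$$k_t(y)=\frac{t}{\pi(t^2+y^2)},\qquad\tilde k_t(y)=\frac{y}{\pi(t^2+y^2)}.$$

For an $M$-perturbation, define the analytic function

$$G(y+it)=\frac i\pi\int\frac{\nu(dv)}{y+it-v}=k_t*\nu(y)+i\,\tilde k_t*\nu(y),\qquad t>0.$$

Apply (4) to $g(v)=\mathbb P(v+X_t\le y)=\frac12+\frac1\pi\arctan\frac{y-v}t$. Here $g'(v)=-k_t(y-v)$ and $Lg(v)=-\tilde k_t(y-v)$. We obtain

$$\tilde k_t*\nu+k_t*(c\nu)=k_t*J,\qquad J(y):=\mathbf 1_{\{y\ge x\}}-\nu((-\infty,y]).\tag{17}$$

Since $|J|\le1$, it follows that $|\operatorname{Im}G|\le1+M\operatorname{Re}G$. Thus

$$|\arg(G+1)|\le\vartheta:=\arctan M\in[\pi/4,\pi/2).$$

Fix $s\in(1,\pi/(2\vartheta))$. Then

$$|G+1|^s\le\frac{\operatorname{Re}\big[(G+1)^s\big]}{\cos(s\vartheta)}.$$

The right side is harmonic, and $|G(i)|\le1/\pi$. So $G\in\mathcal H^s$, with norm bounded in terms of $M$ and $s$ only.

Since $\operatorname{Re}G$ is the Poisson integral of $\nu$, the measure $\nu$ has a density $n$, bounded in $L^s(m)$ by the same constant. This proves (A). By (17), the boundary values of $G$ are $n+i(J-cn)$.

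**Proof of (B).** Let $\nu$ come from an adapted solution with drift $a$ started at $x$. Fix $x'\in\mathbb R$. By (A) and Section 5.1, there is a solution with drift $-a$ started at $x'$. Fix one, and denote its associated objects by $\hat\nu,\hat n,\hat J,\hat G$. On the boundary, the drift cancels in the product:

$$\operatorname{Im}(G\hat G)=n(\hat J+a\hat n)+\hat n(J-an)=n\hat J+\hat nJ.\tag{18}$$

This function lies in $L^s(m)\cap L^1(dy)$.

We claim that $G\hat G\in\mathcal H^s$. Put $W=(G+1)(\hat G+1)$. Since $|\arg W|\le2\vartheta<\pi$, for $\varepsilon>0$ we have

$$|1+\varepsilon W|\ge\sin(2\vartheta)\max(1,\varepsilon|W|).$$

So $W_\varepsilon=W/(1+\varepsilon W)$ is bounded and analytic, and

$$|\operatorname{Im}W_\varepsilon|=\frac{|\operatorname{Im}W|}{|1+\varepsilon W|^2}\le\frac{|\operatorname{Im}W|}{\sin^2(2\vartheta)}.$$

By (18), the boundary values of $\operatorname{Im}W$ lie in $L^s(m)$. Riesz's inequality therefore bounds $W_\varepsilon$ in $\mathcal H^s$, uniformly in $\varepsilon$. Letting $\varepsilon\downarrow0$ gives $W\in\mathcal H^s$. The claim follows, since $G\hat G=W-G-\hat G-1$.

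The Poisson formula now gives

$$\pi t\,\operatorname{Im}(G\hat G)(it)=\int\frac{t^2}{t^2+y^2}\,\big(n\hat J+\hat nJ\big)(y)\,dy.$$

Let $t\to\infty$. Since $|G\hat G(it)|\le(\pi t)^{-2}$, and $\nu,\hat\nu$ are atomless probability measures, we get

$$0=\int\big(n\hat J+\hat nJ\big)\,dy=\nu([x',\infty))+\hat\nu([x,\infty))-1.$$

The measure $\hat\nu$ was chosen independently of $\nu$, and $x'$ is arbitrary. Hence $\nu$ is uniquely determined. ∎

## 6. Proof of Theorem 5

By translation, take $b=0$. Put

$$m_+(\xi)=\mathbb E[e^{i\xi U_e};U_e>0],\qquad m_-(\xi)=\mathbb E[e^{i\xi U_e};U_e\le0].$$

Applying (4) to $g(y)=e^{i\xi y}$ gives

$$(q+\Psi_Y)m_++(q+\Psi_X)m_-=qe^{i\xi x},$$

where $\Psi_X,\Psi_Y$ are the exponents of $X$ and $Y$. Multiply by $\phi_X^+\phi_Y^-/q$ and use (F3). Since $\mathbb Ee^{i\xi Z}=e^{i\xi x}\phi_X^+\phi_Y^-$, the result is

$$m_+\frac{\phi_X^+}{\phi_Y^+}-\mathbb E[e^{i\xi Z};Z>0]=\mathbb E[e^{i\xi Z};Z\le0]-m_-\frac{\phi_Y^-}{\phi_X^-}.\tag{19}$$

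The left side extends analytically to the upper half-plane, and the right side to the lower half-plane. Both are continuous up to the real axis and are $O(1+|\xi|)$, by (F3). By the theorems of Morera and Liouville, they are restrictions of one affine function.

Suppose first that $\sigma>0$. The drifts in (F3) are then positive, so $\phi_X^+/\phi_Y^+$ is bounded on the positive imaginary axis. Both $m_+$ and $\mathbb E[e^{i\xi Z};Z>0]$ tend to $0$ along that axis. The affine function is therefore zero, and this is the assertion.

If $\sigma=0$, apply the previous case to $X+\varepsilon B$, where $B$ is an independent Brownian motion, and let $\varepsilon\downarrow0$. The suprema and infima converge almost surely. By Theorem 1(2), so do the solutions. By Lemma 7, $U_e$ has no atoms. Hence both identities pass to the limit for every $x$ such that $\mathbb P(Z=0)=0$. This excludes at most countably many $x$.

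Finally, $\mathbb P(U_e>0)$ is continuous in $x$, again by Theorem 1(2) and Lemma 7. It agrees with the monotone function $x\mapsto\mathbb P(Z>0)$ on a dense set. So the latter function is continuous too. Thus $Z$ has no atoms, and no $x$ is excluded. ∎
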